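\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fq}{\mathbb{F}_{q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\epsilon}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\fibre}{(\mathfrak{g}_{n})_{c}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Pf}{Pf}

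\begin{document}

\title[The Fibres of the Gelfand-Zeitlin System]{The Gelfand-Zeitlin Integrable System and the Structure of All of Its Fibres in $\fgl(n)$ and $\fso(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kostant and Wallach for $\fgl(n)$, and Colarusso for $\fso(n)$, showed that a generic fibre of the complex Gelfand-Zeitlin system is a torus and a single orbit of the Gelfand-Zeitlin flows. In this paper we treat every fibre. We show that each fibre meets each adjoint orbit in a Lagrangian subvariety, decompose the fibre as a product over eigenvalues, and give a formula for the number of its irreducible components. In particular, the moment map for $\fso(n)$ is flat, and $U(\fso(n))$ is free over its Gelfand-Zeitlin subalgebra. We also classify the orbits of maximal dimension in $\fso(n)$ and determine exactly which fibres are single orbits.
\end{abstract}

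\maketitle

\section{Introduction}\label{s:intro}

Throughout, $\fg_{n}$ is one of the complex Lie algebras $\fgl(n)$ and $\fso(n)$, the second realized by skew-symmetric matrices, and $G_{n}$ is $GL(n)$ or $SO(n)$. The upper left $i\times i$ corner of $x\in\fg_{n}$ is written $x_{i}$ and called a cutoff of $x$. Let $r_{i}$ be the rank of $\fg_{i}$ and put $d=r_{1}+\cdots+r_{n-1}$, so that $\dim\fg_{n}=2d+r_{n}$. Homogeneous generators $f_{i,1},\dots,f_{i,r_{i}}$ of $\C[\fg_{i}]^{G_{i}}$, evaluated on the cutoffs, are the components of the moment map
$$
\Phi:\fg_{n}\to\C^{d+r_{n}},\qquad \Phi(x)=\big(f_{i,j}(x_{i})\big)_{1\leq i\leq n,\ 1\leq j\leq r_{i}}.
$$
These functions Poisson commute, and their flows define an action of $A=\C^{d}$ which preserves each fibre $\fibre=\Phi^{-1}(c)$. Suppose that $c$ is generic, in the sense that the cutoffs are regular semisimple and consecutive cutoffs have disjoint spectra. Then $\fibre$ is one $A$-orbit, isomorphic to $(\C^{\times})^{d}$. This is due to Kostant and Wallach [KW] for $\fgl(n)$ and is the main theorem of [Col2] for $\fso(n)$. Our purpose is to describe $\fibre$ with no hypothesis on $c$.

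An element is called strongly regular if its $A$-orbit has dimension $d$. For $\fgl(n)$, the strongly regular orbits were classified by Bielawski and Pidstrygach [BP] and by Colarusso [Col1], and Ovsienko [Ov] proved that the fibre over $0$ has pure dimension $d$. For $\fso(n)$, the closest earlier work is that of Colarusso and Evens [CE]. They prove that $\Phi$ is surjective and that every fibre contains a regular element. They extend the generic theorem to the fibres in which consecutive cutoffs have disjoint spectra, suitably defined, but need not be semisimple. They also find fibres without strongly regular elements, and they leave the description of the whole strongly regular set to future work. Panyushev and Yakimova [PY] show that the system is completely integrable on every adjoint orbit, which is a statement about the generic fibres in that orbit.

The plan is the following. Section \ref{s:system} contains the facts we need on strong regularity and the computation of the dimension of the fibres. In section \ref{s:fibres}, we split each fibre into local factors and count their irreducible components, first for $\fgl(n)$ and then for $\fso(n)$. Section \ref{s:orbits} classifies the strongly regular $A$-orbits in $\fso(n)$.

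To state the results, fix $c\in\C^{d+r_{n}}$. Giving $c$ amounts to giving the characteristic polynomials $p_{i}(t)=\det(t-x_{i})$ and, for $\fso(n)$, the Pfaffians of the cutoffs of even size. For $\lambda\in\C$, define $m(\lambda)=(m_{1}(\lambda),\dots,m_{n}(\lambda))$ by
$$
m_{i}(\lambda)=\ord_{\lambda}p_{i},\qquad\text{except that}\quad m_{i}(0)=\lfloor\tfrac{1}{2}\ord_{0}p_{i}\rfloor\ \text{ for }\fso(n).
$$
Let $\Lambda$ be a set of representatives for $\C^{\times}/\{\pm1\}$.

For $1\leq i<j\leq n+1$, let $\alpha_{ij}\in\Z^{n}$ have entries $1$ in positions $i,\dots,j-1$ and $0$ elsewhere. The Kostant partition function $K(m)$ is the number of ways to write $m$ as a non-negative integral combination of the $\alpha_{ij}$. We need a signed version. By a \emph{sign sequence} we mean $\eps\in\{\pm1\}^{n+1}$ with $\eps_{n+1}=(-1)^{n}$. Put
$$
h_{i}=\eps_{1}+\cdots+\eps_{i},\qquad \rho(\eps)=\big(\lfloor h_{1}^{2}/2\rfloor,\dots,\lfloor h_{n}^{2}/2\rfloor\big),
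$$
and call $\eps$ \emph{balanced} if $h_{n}\in\{0,1\}$. Define $K_{\eps}$ like $K$, but using only the $\alpha_{ij}$ with $\eps_{i}\neq\eps_{j}$. Let $s(m)$ be the number of even $i\in\{1,\dots,n\}$ with $m_{i}=0$, and set
\begin{equation}\label{eq:K0}
K^{0}(m)=2^{-s(m)}\sum_{\eps\text{ balanced}}K_{\eps}\big(m-\rho(\eps)\big).
\end{equation}
In section \ref{ss:local}, we attach explicit affine varieties $Y(m)$ and $Y^{0}(m)$ to each $m\in\Z_{\geq0}^{n}$. The variety $Y(0)$ is a point, so the products below are finite.

\begin{thm}\label{thm:main}
Let $c\in\C^{d+r_{n}}$ be arbitrary.
\begin{enumerate}
\item The intersection of $\fibre$ with any adjoint orbit is empty or Lagrangian. The fibre $\fibre$ is non-empty of pure dimension $d$, and its regular elements are dense in it.
\item There are isomorphisms of varieties
$$
\fgl(n)_{c}\simeq\prod_{\lambda\in\C}Y(m(\lambda)),\qquad
\fso(n)_{c}\simeq Y^{0}(m(0))\times\prod_{\lambda\in\Lambda}Y(m(\lambda)).
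$$
\item The number of irreducible components of $\fibre$ is
$$
\prod_{\lambda\in\C}K(m(\lambda))\ \text{ for }\fgl(n),\qquad
K^{0}(m(0))\prod_{\lambda\in\Lambda}K(m(\lambda))\ \text{ for }\fso(n).
$$
\end{enumerate}
\end{thm}

The factors $Y(m)$ are close relatives of the spaces of principal parts used in [BP], and the appearance of $K$ is familiar from spaces of based maps to flag varieties (see [BFK]). The main work lies in the factor $Y^{0}(m)$, whose points over finite fields we count exactly in Theorem \ref{thm:count}.

Our second theorem says how many of the components of $\fso(n)_{c}$ contain an open $A$-orbit. For $1\leq i\leq n-1$, let $j_{i}$ be the number of $\lambda\in\Lambda\cup\{0\}$ for which $m_{i}(\lambda)$ and $m_{i+1}(\lambda)$ are both positive. Let $\tau$ be the number of even $i<n$ with $m_{i}(0)\geq2$. Choose a regular element $J_{i}\in\fso(i)$ with the invariants prescribed by $c$, and let $Z_{i}$ be the identity component of its centralizer in $SO(i)$.

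\begin{thm}\label{thm:sreg}
Let $\fg_{n}=\fso(n)$ and let $c\in\C^{d+r_{n}}$ be arbitrary.
\begin{enumerate}
\item The fibre $\fso(n)_{c}$ contains a strongly regular element if and only if there are no $i,i'\in\{1,\dots,n\}$ with $i$ even, $|i-i'|=1$, $m_{i}(0)\geq2$ and $m_{i'}(0)\geq1$.
\item In that case its strongly regular elements form exactly $2^{\tau+j_{1}+\cdots+j_{n-1}}$ orbits of $A$. These are also the orbits of a free algebraic action of $Z_{1}\times\cdots\times Z_{n-1}$.
\item The fibre $\fso(n)_{c}$ is a single $A$-orbit if and only if $\tau=j_{1}=\cdots=j_{n-1}=0$.
\end{enumerate}
\end{thm}

The fibres with disjoint spectra studied in [CE] are those with all $j_{i}=0$.

\section{The Gelfand-Zeitlin System on Adjoint Orbits}\label{s:system}

\subsection{Strongly regular elements}

Write $\fz(x_{i})$ for the centralizer of $x_{i}$ in $\fg_{i}$. By [KW] and [Col2, \S2.4], $x$ is strongly regular if and only if $\Phi$ is a submersion at $x$, and this holds if and only if all the $x_{i}$ are regular and
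\begin{equation}\label{eq:crit}
\fz(x_{i})\cap\fz(x_{i+1})=0
\end{equation}
for $1\leq i\leq n-1$. Hence the strongly regular part $\fibre^{sreg}$ of a fibre is smooth of dimension $d$, and the $A$-orbits in it are open. They are therefore its connected components.

The next lemma is essentially contained in [CE]. We include a short proof.

\begin{lem}\label{l:crit}
\begin{enumerate}
\item If (\ref{eq:crit}) holds for one index $i$, then $x_{i}$ and $x_{i+1}$ are regular.
\item If $x\in\fso(n)_{c}$ and $j_{i}=0$, then (\ref{eq:crit}) holds for $i$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) An element of $\fg_{i}$ that commutes with $x_{i+1}$ also commutes with $x_{i}$. So $[\fg_{i},x_{i+1}]$ has dimension $\dim\fg_{i}$. Both centralizers are orthogonal to this space under the trace form, whence
$$
\dim\fz(x_{i})+\dim\fz(x_{i+1})\leq\dim\fg_{i+1}-\dim\fg_{i}=r_{i}+r_{i+1}.
$$

(2) A non-zero element of $\fz(x_{i})\cap\fz(x_{i+1})$ is skew-symmetric, so its image $U\subset\C^{i}$ has dimension at least $2$. The operators $x_{i}$ and $x_{i+1}$ preserve $U$ and agree on it. Thus $\gcd(p_{i},p_{i+1})$ has degree at least $2$. But if $j_{i}=0$, this polynomial divides $t$.
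\end{proof}

\subsection{The fibres are Lagrangian}

We give adjoint orbits the Kostant-Kirillov-Souriau form. A subvariety is isotropic if the form vanishes on its smooth locus. It is Lagrangian if in addition each of its components has half the dimension of the orbit. We use three standard facts.
\begin{itemize}
\item Subvarieties of isotropic varieties are isotropic [CG, Proposition 1.3.30].
\item An adjoint orbit of a reductive group meets a Borel subalgebra $\fb$ in an isotropic subvariety. Indeed, it meets finitely many cosets of $[\fb,\fb]$ in $\fb$, each in a Lagrangian subvariety [CG, Theorem 3.3.7].
\item The diagonal subgroup $G_{i}$ has finitely many orbits on the flag variety of $G_{i+1}\times G_{i}$, because the branching law is multiplicity free (see [CE, \S3.1]).
\end{itemize}
The last fact also underlies the results of [CE] and [PY].

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
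Let $\fk$ be the diagonal copy of $\fg_{i}$ in $\fg_{i+1}\oplus\fg_{i}$, so that $\fk^{\perp}=\{(y,-y_{i}):y\in\fg_{i+1}\}$. Let $\mathbb{O}$ be an adjoint orbit of $G_{i+1}\times G_{i}$. We first check that $C=\mathbb{O}\cap\fk^{\perp}$ is isotropic. Every element lies in a Borel subalgebra, so $C$ is a finite union of sets $G_{i}\cdot W$, with $W$ a smooth subvariety of some $C\cap\fb$. Each $W$ is isotropic. At a point $y\in C$, the space $[\fk,y]$ is symplectically orthogonal to $T_{y}\mathbb{O}\cap\fk^{\perp}$. Hence the form pulls back to zero on $G_{i}\times W$, and $C$ is isotropic.

Now let $\orb\subset\fg_{n}$ be an adjoint orbit and let $X$ be a component of $\orb\cap\fibre$. Only finitely many adjoint orbits have given invariants [K]. So $X$ has a smooth dense open subset $X'$ on which each cutoff $x_{i}$ stays in a single orbit $\orb_{i}$. Let $\omega_{i}$ be the pullback to $X'$ of the form on $\orb_{i}$. The map $x\mapsto(x_{i+1},-x_{i})$ sends $X'$ into $C$, for $\mathbb{O}=\orb_{i+1}\times(-\orb_{i})$, and pulls the form back to $\omega_{i+1}-\omega_{i}$. Thus $\omega_{n}=\cdots=\omega_{1}=0$, and $X$ is isotropic.

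Since the $f_{i,j}$ Poisson commute, $\Phi|_{\orb}$ has rank at most $\frac{1}{2}\dim\orb$ everywhere. Therefore
$$
\dim X\geq\dim\orb-\dim\overline{\Phi(\orb)}\geq\tfrac{1}{2}\dim\orb,
$$
and $X$ is Lagrangian.

The fibre $\fibre$ meets finitely many adjoint orbits, of dimension $2d$ if regular and less than $2d$ otherwise. Each component of $\fibre$ has dimension at least $\dim\fg_{n}-(d+r_{n})=d$. So each has dimension $d$ and meets the regular set. Finally, $\Phi$ is now a morphism of smooth varieties with fibres of the expected dimension. It is therefore flat, and in particular open. Its components are homogeneous, so it is surjective.
\end{proof}

For $\fgl(n)$ the following consequence is due to Ovsienko.

\begin{cor}\label{c:free}
The map $\Phi$ is flat. The algebra $U(\fg_{n})$ is free as a left and as a right module over the subalgebra generated by the centres of $U(\fg_{1}),\dots,U(\fg_{n})$.
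\end{cor}

\begin{proof}
Flatness was just shown. It implies that the graded ring $\C[\fg_{n}]$ has a homogeneous basis over the polynomial ring $\C[f_{i,j}]$. Each $f_{i,j}$ is the symbol of a generator of the centre of $U(\fg_{i})$. By the Poincar\'e-Birkhoff-Witt theorem, a lift of the basis to $U(\fg_{n})$ is a basis on either side (cf.\ [FO]).
\end{proof}

\section{The Irreducible Components of the Fibres}\label{s:fibres}

\subsection{The local factors}\label{ss:local}

Let $\Bbbk$ be a field of characteristic different from $2$, and put $R=\Bbbk[[t]]$, $R^{+}=\Bbbk[[t^{2}]]$ and $\cK=\Bbbk((t))$. We write $\bar{f}(t)=f(-t)$, and $H^{*}=\bar{H}^{\top}$ for a matrix $H$. Let $\Delta_{i}(H)$ be the leading principal minor of size $i$, with $\Delta_{0}=1$. Let $N$ be the group of lower unitriangular $n\times n$ matrices. If no $\Delta_{i}(H)$ vanishes, there is a unique Gauss decomposition
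\begin{equation}\label{eq:gauss}
H=LDM^{\top},\qquad L,M\in N,\quad D=\diag(D_{1},\dots,D_{n}),\quad D_{i}=\Delta_{i}/\Delta_{i-1}.
\end{equation}
Here $\Delta_{j}L_{ij}$ is the minor of $H$ with rows $1,\dots,j-1,i$ and columns $1,\dots,j$, and there is a transposed formula for $M$.

Let $N_{-}\subset N(\cK)$ consist of the matrices whose entries below the diagonal lie in $t^{-1}\Bbbk[t^{-1}]$. For $m\in\Z^{n}$ we always set $m_{0}=0$, and we put $T(m)=\diag(t^{m_{i}-m_{i-1}})$. Let $o_{i}$ be $1$ for odd $i$ and $0$ for even $i$, and let $o=(o_{1},\dots,o_{n})$.

\begin{dfn}\label{d:local}
For $m\in\Z^{n}_{\geq0}$, let
\begin{align*}
Y(m)&=\{(L,M)\in N_{-}\times N_{-}:\ L\,T(m)\,M^{\top}\text{ has entries in }R\},\\
\widetilde{Y}^{0}(m)&=\{L\in N_{-}:\ L\,T(2m+o)\,L^{*}\text{ has entries in }R\}.
\end{align*}
For $L\in\widetilde{Y}^{0}(m)$, the matrix $H=LT(2m+o)L^{*}$ satisfies $H^{*}=-H$. So $H(0)$ is skew-symmetric, and $\Pf(H(0)_{i})=\pm1$ whenever $i$ is even and $m_{i}=0$. We let $Y^{0}(m)$ be the subset where all of these Pfaffians equal $1$.
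\end{dfn}

The formula for $L_{ij}$ bounds the orders of the poles of $L$ and $M$ in terms of $m$. Thus these sets are the $\Bbbk$-points of affine schemes of finite type over $\Z[\frac12]$. Unless a finite field is named, we mean the reduced complex varieties. Conjugation by diagonal matrices with entries $\pm1$ shows that $\widetilde{Y}^{0}(m)$ is a disjoint union of $2^{s(m)}$ copies of $Y^{0}(m)$.

We now apply the method of poles and principal parts (cf.\ [BP, \S2]) to the Gauss decomposition of $t-x$. For $\lambda\in\C$, put $R_{\lambda}=\C[[t-\lambda]]$ and $\cK_{\lambda}=\C((t-\lambda))$. For a finite set $S\subset\C$, let $N_{S}\subset N(\C(t))$ consist of the matrices that are regular outside $S$ and equal to the identity at $\infty$.

\begin{lem}\label{l:parts}
The natural map $N_{S}\to\prod_{\lambda\in S}N(R_{\lambda})\backslash N(\cK_{\lambda})$ is bijective.
\end{lem}

\begin{proof}
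Given $L^{\lambda}\in N(\cK_{\lambda})$, we must solve $L=g^{\lambda}L^{\lambda}$ with $L\in N_{S}$ and $g^{\lambda}\in N(R_{\lambda})$. In entries,
$$
L_{ij}=g^{\lambda}_{ij}+L^{\lambda}_{ij}+\sum_{j<k<i}g^{\lambda}_{ik}L^{\lambda}_{kj}.
$$
We use induction on $i-j$. These equations prescribe the polar parts of $L_{ij}$. This determines $L_{ij}$, and then the $g^{\lambda}_{ij}$.
\end{proof}

The same recursion shows, over any $\Bbbk$, that $N_{-}$ is a set of representatives for $N(R)\backslash N(\cK)$. It is polynomial in the Laurent coefficients. Hence the bijections in the next proof are morphisms in both directions.

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $S$ be the set of roots of $p_{1}\cdots p_{n}$ and let $D=\diag(p_{i}/p_{i-1})$, with $p_{0}=1$. If $x\in\fgl(n)$ has cutoffs with characteristic polynomials $p_{i}$, then $t-x=LDM^{\top}$. We have $L,M\in N_{S}$, because the minor $p_{j}L_{ij}$ has degree less than $j$ for $i>j$, and likewise for $M$. Conversely, let $L,M\in N_{S}$ and suppose that $H=LDM^{\top}$ is regular at every point of $S$. Then $H$ is polynomial and $t^{-1}H$ tends to the identity at $\infty$. So $H=t-x$ for a constant matrix $x$, and $\Delta_{i}(H)=p_{i}$.

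Regularity of $H$ at $\lambda$ depends only on the cosets $N(R_{\lambda})L$ and $N(R_{\lambda})M$. Write $D=aT$, where $T$ is $T(m(\lambda))$ in the variable $t-\lambda$ and $a$ is diagonal and invertible over $R_{\lambda}$. Then $H=a\,(a^{-1}La)\,T\,M^{\top}$, and $a$ normalizes $N(R_{\lambda})$. So the pairs of cosets for which $H$ is regular at $\lambda$ form a copy of $Y(m(\lambda))$. Lemma \ref{l:parts} now gives the result for $\fgl(n)$.

For $\fso(n)$ we have $D^{*}=-D$. The matrix $x$ is skew-symmetric exactly when $H^{*}=-H$, which by uniqueness in (\ref{eq:gauss}) means $M=\bar{L}$. Let $\lambda\in\Lambda$. The cosets of $L$ at $\lambda$ and $-\lambda$ carry the same information as the cosets of $L$ and $M$ at $\lambda$. Moreover, $H$ is regular at $-\lambda$ if and only if it is regular at $\lambda$. Thus $\pm\lambda$ together contribute one factor $Y(m(\lambda))$.

At $0$, take $T=T(2m(0)+o)$. The diagonal entries of $DT^{-1}$ are units of $R^{+}$. Taking square roots gives $D=aTa^{*}$ with $a=\diag(a_{1},\dots,a_{n})$, and
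$$
LDL^{*}=a\,(a^{-1}La)\,T\,(a^{-1}La)^{*}\,a^{*}.
$$
Hence $0$ contributes a factor $\widetilde{Y}^{0}(m(0))$. If $L_{0}\in N_{-}$ represents $a^{-1}La$ and $H_{0}=L_{0}TL_{0}^{*}$, then $\Pf(-x_{i})=a_{1}(0)\cdots a_{i}(0)\Pf(H_{0}(0)_{i})$ for even $i$. For a suitable choice of the signs of the $a_{j}$, the Pfaffians prescribed by $c$ therefore cut out $Y^{0}(m(0))$.
\end{proof}

\subsection{The number of points of the local factors}

For the rest of this section, $\Bbbk=\Fq$ with $q\equiv1\pmod 4$. Let $z_{1},\dots,z_{n}$ be variables. Put $z^{m}=\prod z_{i}^{m_{i}}$, $z_{ij}=z^{\alpha_{ij}}$ and $\ell(m)=m_{1}+\cdots+m_{n-1}$. Define power series
$$
\Pi=\frac{\prod_{i<j\leq n}(1-q^{-1}z_{ij})}{\prod_{i<j\leq n+1}(1-z_{ij})},\qquad
\Pi_{\eps}=\frac{\prod_{i<j\leq n,\ \eps_{i}=\eps_{j}}(1-q^{-1}z_{ij})}{\prod_{i<j\leq n+1,\ \eps_{i}\neq\eps_{j}}(1-z_{ij})}.
$$

\begin{thm}\label{thm:count}
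Summing over $m\in\Z_{\geq0}^{n}$, we have
\begin{align}
\sum_{m}q^{-\ell(m)}\,\#Y(m)(\Fq)\,z^{m}&=\Pi,\label{eq:glcount}\\
\sum_{m}q^{-\ell(m)}\,\#\widetilde{Y}^{0}(m)(\Fq)\,z^{m}&=\sum_{\eps\text{ \rm balanced}}z^{\rho(\eps)}\,\Pi_{\eps}.\label{eq:socount}
\end{align}
\end{thm}

We prove (\ref{eq:glcount}) in section \ref{ss:gl} and (\ref{eq:socount}) in section \ref{ss:so}. First we deduce the count of components.

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
In $\Pi$ and $\Pi_{\eps}$, each factor $q^{-1}$ comes with a monomial $z_{ij}$ such that $\ell(\alpha_{ij})\geq1$. So the numbers of points of $Y(m)$ and $\widetilde{Y}^{0}(m)$ are polynomials in $q$. Their leading terms are $K(m)q^{\ell(m)}$ and $2^{s(m)}K^{0}(m)q^{\ell(m)}$. Here $K^{0}(m)>0$, because the sequence $\eps_{i}=(-1)^{i-1}$ is balanced, has $\rho(\eps)=0$, and allows every $\alpha_{i,i+1}$.

We apply a theorem of Katz [HR, Appendix]. If a separated scheme of finite type over a finitely generated subring of $\C$ has $P(q)$ points for every homomorphism from that ring to a finite field $\Fq$, with $P$ a fixed polynomial, then the Hodge-Deligne polynomial of the complex variety is $P(uv)$. In particular, its dimension is $\deg P$, and the number of its components of that dimension is the leading coefficient of $P$.

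Taking the ring $\Z[\frac12,\sqrt{-1}]$, we find that $Y(m)$ and $Y^{0}(m)$ have dimension $\ell(m)$, with $K(m)$ and $K^{0}(m)$ components of that dimension. By parts (1) and (2), $\fibre$ is equidimensional and is the product of its local factors. The formula follows.
\end{proof}

\begin{exam}
For generic $c$, each non-zero $m(\lambda)$ is some $\alpha_{i,i+1}$, and $m(0)=0$ for $\fso(n)$. From Definition \ref{d:local}, $Y(\alpha_{i,i+1})$ is $\C^{\times}$ for $i<n$ and a point for $i=n$. Also $Y^{0}(0)$ is a point, since $K^{0}(0)=1$. We recover $\fibre\simeq(\C^{\times})^{d}$.
\end{exam}

\begin{exam}
Let $c=0$. For $\fgl(n)$ we have $m(0)=(1,2,\dots,n)$, and there are $2,7,40$ components for $n=2,3,4$. For $\fso(n)$ we have $m(0)=(0,1,1,2,2,\dots)$, and there are $2,3,10$ components for $n=3,4,5$. In $\fso(4)=\mathfrak{sl}(2)\oplus\mathfrak{sl}(2)$, the three components are $\mathfrak{n}\times\mathfrak{n}$, $\mathfrak{n}^{-}\times\mathfrak{n}^{-}$ and $\{(y,-y):y\text{ nilpotent}\}$. Their union has $3q^{2}-2q$ points, in agreement with (\ref{eq:socount}).
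\end{exam}

\subsection{The general linear case}\label{ss:gl}

Formula (\ref{eq:glcount}) is a variant of the classical Gindikin-Karpelevich formula (cf.\ [BFK]). We give a proof that serves as a model for the orthogonal case.

Put $w_{i}=z_{i}z_{i+1}\cdots z_{n}$ and $w_{n+1}=1$, so that
$$
z_{ij}=w_{i}/w_{j},\qquad z^{m}=\prod_{i=1}^{n}w_{i}^{m_{i}-m_{i-1}}.
$$
For $1\leq i<n$, let $\sigma_{i}$ exchange $w_{i}$ and $w_{i+1}$. It sends $z_{i}$ to $z_{i}^{-1}$ and $z_{i\pm1}$ to $z_{i\pm1}z_{i}$, and it fixes the other $z_{j}$. It is an automorphism of the ring $\mathcal{R}_{i}=\mathbb{R}[z_{i}^{\pm1}][[z_{j}:j\neq i]]$. The word uniform refers to normalized Haar measure, and $\Ex$ denotes expectation, taken coefficientwise. A vector in $R^{2}$ is primitive if it is non-zero modulo $t$.

\begin{proof}[Proof of (\ref{eq:glcount})]
Let $H$ be a uniform $n\times n$ matrix over $R$. Put $m_{i}(H)=\ord\Delta_{i}(H)$ and
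$$
F=\Ex\prod_{i=1}^{n}(qz_{i})^{m_{i}(H)}.
$$
In (\ref{eq:gauss}), for $i>j$, the entries $H_{ij}$, $H_{ji}$, $H_{jj}$ equal $L_{ij}D_{j}$, $M_{ij}D_{j}$, $D_{j}$ up to terms that involve only the first $j-1$ columns of $L,M,D$. So the Jacobian of (\ref{eq:gauss}) has absolute value $\prod_{i<n}|\Delta_{i}|^{2}$. Fix $m$. The matrices $D$ with $\ord D_{i}=m_{i}-m_{i-1}$ have volume $(1-q^{-1})^{n}q^{-m_{n}}$. For each of them, rescaling as in section \ref{ss:local} shows that the $(L,M)$ for which $H$ is integral form $\#Y(m)(\Fq)$ cosets of $N(R)\times N(R)$, each of volume $1$. Hence $m(H)=m$ with probability
$$
(1-q^{-1})^{n}q^{-2\ell(m)-m_{n}}\,\#Y(m)(\Fq).
$$
Thus $F$ is $(1-q^{-1})^{n}$ times the left side of (\ref{eq:glcount}). Both sides of (\ref{eq:glcount}) have constant term $1$, so it suffices to show that $Q=F/\Pi$ is constant.

Fix $i<n$. Let $B$ be the $2\times2$ matrix of minors of $H$ obtained by bordering the leading $(i-1)\times(i-1)$ block with one of the rows $i,i+1$ and one of the columns $i,i+1$. Sylvester's identity gives
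\begin{equation}\label{eq:sylv}
\det B=\Delta_{i-1}\Delta_{i+1}.
\end{equation}
Let $g,g'$ be independent uniform elements of $GL(2,R)$, placed in rows and columns $i,i+1$. Replacing $H$ by $gHg'^{\top}$ changes neither the distribution of $H$ nor the $m_{j}$ with $j\neq i$. It replaces $\Delta_{i}$ by $vBv'^{\top}$, where $v,v'$ are independent uniform primitive row vectors.

To average over $v,v'$, we may assume $B=\diag(t^{a},t^{a+b})$ with $a,b\geq0$. Write $vB$ as $t^{a+k}$ times a primitive vector. Then $k\leq b$, and $k\geq j$ with probability $q^{1-j}/(q+1)$ for $1\leq j\leq b$. The pairing of a fixed primitive vector with $v'$ has order at least $j$ with this same probability, for all $j\geq1$. Therefore
$$
\Ex\,(qz)^{\ord vBv'^{\top}}=(qz)^{a}\,\phi_{b}(z)\,\frac{q-z}{(q+1)(1-z)},
$$
where $\phi_{0}=1$ and $(q+1)\phi_{b}=q+(q-1)(z+\cdots+z^{b-1})+qz^{b}$ for $b\geq1$. The polynomial $f=z^{a}\phi_{b}$ satisfies $f(z)=z^{2a+b}f(z^{-1})$, and $2a+b=m_{i-1}+m_{i+1}$ by (\ref{eq:sylv}). So $z_{i-1}^{m_{i-1}}z_{i+1}^{m_{i+1}}f(z_{i})$ is fixed by $\sigma_{i}$. It follows that $F\cdot(1-z_{i})/(1-q^{-1}z_{i})$ is a $\sigma_{i}$-invariant element of $\mathcal{R}_{i}$. The other factors of $\Pi$ are units of $\mathcal{R}_{i}$ and are permuted by $\sigma_{i}$. Hence the coefficients of $Q$ are symmetric in $w_{1},\dots,w_{n}$.

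Now fix all entries of $H$ except $H_{nn}$. Then $D_{n}$ is uniform on a coset of $R$ in $\cK$. If the coset is non-trivial, then $m_{n}-m_{n-1}=\ord D_{n}<0$. If it is trivial, then $\Ex(qz_{n})^{\ord D_{n}}=(1-q^{-1})/(1-z_{n})$. So $w_{n}$ has exponent at most $0$ in every monomial of $(1-z_{n})F$. The same holds for the factors of $\Pi^{-1}$ other than $1-z_{n}$, and hence for $Q$. On the other hand, $w_{1}$ has exponent at least $0$ in every monomial of a power series in $z_{1},\dots,z_{n}$. By symmetry all exponents are $0$.
\end{proof}

\subsection{The orthogonal case}\label{ss:so}

Here we need skew-Hermitian matrices for the ramified extension $\cK/\Fq((t^{2}))$. The reduction of functional equations to matrices of size two comes from Hironaka's work on spherical functions [H]; see also [FLO] for functional equations twisted by quadratic characters. We compute what we need directly.

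For $f\in\cK^{\times}$, let $\eta(f)=\pm1$ be the quadratic character of the leading coefficient of $f$. Since $q\equiv1\pmod4$, we have $\eta(-1)=1$ and $\eta(f\bar{f})=1$.

\subsubsection{Hermitian matrices of size two}

\begin{lem}\label{l:two}
Let $B=B^{*}\in GL(2,\cK)$, $e=\frac12\ord\det B$ and $\delta=\eta(\det B)$. For a uniform primitive row vector $v\in R^{2}$, put
$$
I_{0}(z)=\Ex\,(qz)^{\frac12\ord vBv^{*}},\qquad I_{1}(z)=\Ex\big[\eta(vBv^{*})\,(qz)^{\frac12\ord vBv^{*}}\big].
$$
Then $f_{0}=(1-z)I_{0}$ and $f_{1}=I_{1}/(1-q^{-1}z)$ are Laurent polynomials, and
$$
f_{0}(z)=\delta z^{e+1}f_{0}(z^{-1}),\qquad f_{1}(z)=z^{e-1}f_{1}(z^{-1}).
$$
\end{lem}

\begin{proof}
The assertion is unaffected if we replace $B$ by $t^{2}B$, or by $gBg^{*}$ with $g\in GL(2,R)$. By the classification of Hermitian lattices in the ramified non-dyadic case [J], we may then assume that
$$
B=\begin{bmatrix}0&t^{-1}\\-t^{-1}&0\end{bmatrix}\qquad\text{or}\qquad B=\begin{bmatrix}u_{1}&0\\0&u_{2}t^{2e}\end{bmatrix},
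$$
where in the second case $e\geq0$ and $u_{1},u_{2}$ are units of $R^{+}$.

In the first case $e=-1$, $\delta=1$ and $vBv^{*}=t^{-1}(v_{1}\bar{v}_{2}-\bar{v}_{1}v_{2})$. The product $v_{1}\bar{v}_{2}$ is uniform on $R$ if $v_{1}$ is a unit, and uniform on $tR$ otherwise. In either event $vBv^{*}$ is uniform on $R^{+}$. So $f_{0}=1-q^{-1}$ and $f_{1}=0$, as required.

In the second case put $y=v_{1}/v_{2}$ and $[e]=(1-z^{e})/(1-z)$. For $j\geq0$, the event $y\in t^{j}R$ has probability $q^{1-j}/(q+1)$, and on this event $y$ is uniform. If $\ord y<e$, then $\frac12\ord vBv^{*}=\max(\ord y,0)$ and $\eta(vBv^{*})=\eta(u_{1})$. These $v$ contribute $1+(q-1)[e]$ to $(q+1)I_{0}$, and $\eta(u_{1})$ times as much to $(q+1)I_{1}$.

Otherwise $v_{2}$ is a unit, $y=t^{e}y'$ with $y'$ uniform on $R$, and
$$
vBv^{*}=v_{2}\bar{v}_{2}\,t^{2e}\,\psi,\qquad \psi=(-1)^{e}u_{1}y'\bar{y}'+u_{2}.
$$
Exactly $1+\delta$ values of $y'(0)$ give $\psi(0)=0$. For each of these $\psi$ is uniform on $t^{2}R^{+}$, because the norm is a surjective homomorphism $1+tR\to1+t^{2}R^{+}$. For the other $q-1-\delta$ values $\psi$ is a unit. The sum of $\eta(\psi)$ over these is $-\eta(u_{1})$, by the usual formula for the character sum of a quadratic polynomial. Altogether,
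\begin{align*}
(q+1)I_{0}&=1+(q-1)[e]+z^{e}\Big(q-1-\delta+(1+\delta)\frac{(q-1)z}{1-z}\Big),\\
(q+1)I_{1}&=\eta(u_{1})\big(1+(q-1)[e]-z^{e}\big)=\eta(u_{1})(q-z)[e].
\end{align*}
Thus $(q+1)f_{0}=q-z-\delta z^{e}+\delta qz^{e+1}$ and $(q+1)f_{1}=q\,\eta(u_{1})[e]$. Both have the stated symmetry.
\end{proof}

\subsubsection{The functional equations}

Let $H$ be uniform among the $n\times n$ matrices over $R$ with $H^{*}=-H$. Its entries below the diagonal are uniform on $R$, and its diagonal entries are uniform on $tR^{+}$. Since $\bar{\Delta}_{i}=(-1)^{i}\Delta_{i}$, we can write $\ord\Delta_{i}=2m_{i}(H)+o_{i}$ with $m_{i}(H)\geq0$. For a sign sequence $\eps$, put
$$
\chi_{\eps}(H)=\prod_{i\leq n,\ \eps_{i}=\eps_{i+1}}\eta(\Delta_{i}),\qquad
F_{\eps}=\Ex\Big[\chi_{\eps}(H)\prod_{i=1}^{n}(qz_{i})^{m_{i}(H)}\Big],\qquad
Q_{\eps}=\frac{F_{\eps}}{z^{\rho(\eps)}\,\Pi_{\eps}}.
$$
For $i<n$, let $\sigma_{i}\eps$ be obtained from $\eps$ by exchanging $\eps_{i}$ and $\eps_{i+1}$.

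\begin{lem}\label{l:volume}
The sum of $F_{\eps}$ over all sign sequences is $(1-q^{-1})^{n}$ times the left side of (\ref{eq:socount}).
\end{lem}

\begin{proof}
The sum $\sum_{\eps}\chi_{\eps}(H)$ is $2^{n}$ if every $\eta(\Delta_{i})$ is $1$, and is $0$ otherwise. Fix $m$ and put $\nu=2m+o$. The Gauss decomposition now reads $H=LDL^{*}$, with each $D_{i}$ an odd series. Its Jacobian has absolute value
$$
\prod_{i<n}|\Delta_{i}|=q^{-2\ell(m)-\lfloor n/2\rfloor}.
$$
Give $tR^{+}$ volume $1$. The matrices $D$ with $\ord D_{i}=\nu_{i}-\nu_{i-1}$ and $\eta(D_{i})=1$ for all $i$ have volume
$$
2^{-n}(1-q^{-1})^{n}q^{-(\nu_{n}-n)/2}=2^{-n}(1-q^{-1})^{n}q^{-m_{n}+\lfloor n/2\rfloor}.
$$
Each such $D$ equals $aT(\nu)a^{*}$ with $a$ diagonal and invertible over $R$. So the $L$ for which $H$ is integral have volume $\#\widetilde{Y}^{0}(m)(\Fq)$. The coefficient of $z^{m}$ in $\sum_{\eps}F_{\eps}$ is $2^{n}q^{\ell(m)+m_{n}}$ times the product of these three quantities, which gives the claim.
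\end{proof}

\begin{prop}\label{p:fe}
For $1\leq i<n$, we have $Q_{\eps}\in\mathcal{R}_{i}$ and $Q_{\sigma_{i}\eps}=\sigma_{i}Q_{\eps}$.
\end{prop}

\begin{proof}
Replace $H$ by $gHg^{*}$, with $g$ uniform in $GL(2,R)$ and placed in rows and columns $i,i+1$. This changes neither the distribution of $H$, nor $m_{j}$ and $\eta(\Delta_{j})$ for $j\neq i$. Let $B$ be $t^{-o_{i}}$ times the matrix of bordered minors of section \ref{ss:gl}. Then $B^{*}=B$, and $\Delta_{i}$ is replaced by $t^{o_{i}}vBv^{*}$ with $v$ uniform and primitive. By (\ref{eq:sylv}), the invariants in Lemma \ref{l:two} are
$$
e=m_{i-1}+m_{i+1}+(-1)^{i},\qquad \delta=\eta(\Delta_{i-1}\Delta_{i+1}).
$$
Since $m_{i}\geq0$, the Laurent polynomials $f_{0},f_{1}$ of that lemma are polynomials. By their symmetry, their degree is at most $e+1$.

Suppose $\eps_{i}\neq\eps_{i+1}$. Then $\chi_{\eps}$ does not involve $\Delta_{i}$, and $\chi_{\sigma_{i}\eps}=\delta\chi_{\eps}$. The symmetry of $f_{0}$ gives, in $\mathcal{R}_{i}$,
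$$
(1-z_{i})F_{\sigma_{i}\eps}=z_{i}^{(-1)^{i}+1}\,\sigma_{i}\big((1-z_{i})F_{\eps}\big).
$$
Suppose $\eps_{i}=\eps_{i+1}$. Then $\chi_{\eps}$ contains the factor $\eta(\Delta_{i})$, and the symmetry of $f_{1}$ gives
$$
\frac{F_{\eps}}{1-q^{-1}z_{i}}=z_{i}^{(-1)^{i}-1}\,\sigma_{i}\Big(\frac{F_{\eps}}{1-q^{-1}z_{i}}\Big).
$$
In both cases the remaining factors of $\Pi_{\eps}$ are units of $\mathcal{R}_{i}$, and $\sigma_{i}$ carries them to the remaining factors of $\Pi_{\sigma_{i}\eps}$. So $P_{\eps}=F_{\eps}/\Pi_{\eps}$ satisfies
\begin{equation}\label{eq:fe}
P_{\sigma_{i}\eps}=z_{i}^{(-1)^{i}-\eps_{i}\eps_{i+1}}\,\sigma_{i}P_{\eps}.
\end{equation}
The vectors $\rho(\eps)$ and $\rho(\sigma_{i}\eps)$ differ at most in position $i$. From $2\rho_{j}=h_{j}^{2}-o_{j}$ we compute
$$
\rho_{i}(\sigma_{i}\eps)+\rho_{i}(\eps)=\rho_{i-1}(\eps)+\rho_{i+1}(\eps)+(-1)^{i}-\eps_{i}\eps_{i+1}.
$$
This says that the monomials $z^{\rho(\eps)}$ also satisfy (\ref{eq:fe}). Dividing gives the proposition.
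\end{proof}

\begin{prop}\label{p:support}
Put $\kappa=2h_{n}+\eps_{n+1}$. If $w_{1}^{a_{1}}\cdots w_{n}^{a_{n}}$ occurs in $Q_{\eps}$, then
$$
0\leq 2a_{i}\leq1-\eps_{i}\kappa\qquad\text{for }1\leq i\leq n.
$$
\end{prop}

\begin{proof}
By Proposition \ref{p:fe}, the coefficient of this monomial is unchanged when $(a_{1},\dots,a_{n})$ and $(\eps_{1},\dots,\eps_{n})$ are permuted simultaneously. So is $\kappa$. It is therefore enough to prove, for all $\eps$, the lower bound for $i=1$ and the upper bound for $i=n$. The lower bound holds because $P_{\eps}$ is a power series in $z_{1},\dots,z_{n}$ and $\rho_{1}(\eps)=0$.

For a monomial $z^{m}$, put $\mu=2(m_{n}-m_{n-1})+o_{n}-o_{n-1}$. For $m=m(H)$ this is $\ord D_{n}$. Fix all entries of $H$ except $H_{nn}$. Then $D_{n}$ is uniform on a coset of $tR^{+}$ in the space of odd series. If the coset is non-trivial, then $\mu\leq-1$. If it is trivial, then $\mu=1+2k$ with probability $(1-q^{-1})q^{-k}$ for $k\geq0$, and $\eta(D_{n})$ is an independent uniform sign.

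If $\eps_{n}=\eps_{n+1}$, the trivial coset thus contributes nothing to $F_{\eps}$, and every monomial of $F_{\eps}$ has $\mu\leq-1$. If $\eps_{n}\neq\eps_{n+1}$, the trivial coset contributes a geometric series in $z_{n}$ starting at $\mu=1$, and every monomial of $(1-z_{n})F_{\eps}$ has $\mu\leq1$. No factor of $\Pi_{\eps}^{-1}$ other than $1-z_{n}$ contains a positive power of $w_{n}$. So in both cases the monomials of $P_{\eps}$ satisfy $\mu\leq-\eps_{n}\eps_{n+1}$. The monomial $z^{\rho(\eps)}$ has $\mu=h_{n}^{2}-h_{n-1}^{2}=2\eps_{n}h_{n}-1$. Subtracting gives $2a_{n}\leq1-\eps_{n}\kappa$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:count} for $\widetilde{Y}^{0}(m)$}

\begin{proof}[Proof of (\ref{eq:socount})]
By Lemma \ref{l:volume}, we must show that $Q_{\eps}=(1-q^{-1})^{n}$ if $\eps$ is balanced and $Q_{\eps}=0$ otherwise.

If $\eps$ is not balanced, then $|\kappa|\geq3$, and $h_{n}$ is non-zero with the same sign as $\kappa$. Some $\eps_{i}$ with $i\leq n$ has this sign too. Then $1-\eps_{i}\kappa<0$, and $Q_{\eps}=0$ by Proposition \ref{p:support}.

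The balanced sequences are permuted transitively by the group generated by the $\sigma_{i}$. By Proposition \ref{p:fe}, we need only treat $\eps_{i}=(-1)^{i-1}$. For this sequence $\chi_{\eps}=1$, $\rho(\eps)=0$ and $\kappa=1$. Write $F^{(n)}$, $\Pi^{(n)}$, $Q^{(n)}$ for the corresponding series. By Propositions \ref{p:fe} and \ref{p:support}, $Q^{(n)}$ is a symmetric polynomial in the $w_{i}$ with $i\leq n$ even, of degree at most $1$ in each.

Its constant term is the probability that $m(H)=0$. Fix the leading $(i-1)\times(i-1)$ block of $H$, and suppose $m_{1}=\cdots=m_{i-1}=0$. If $i$ is odd, this block is invertible over $R$, so $D_{i}$ is uniform on $tR^{+}$. If $i$ is even, then $\Delta_{i}(0)=\Pf(H(0)_{i})^{2}$, and this Pfaffian is an affine function of $H_{i-1,i}(0)$ with slope $\Pf(H(0)_{i-2})\neq0$. In both cases $m_{i}=0$ with probability $1-q^{-1}$. Hence
$$
G=Q^{(n)}-(1-q^{-1})^{n}
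$$
has constant term $0$. In particular $G=0$ for $n=1$.

We proceed by induction on $n$. We may substitute $z_{n}=q^{-1}$, since $(1-z_{n})F^{(n)}$ and $(1-z_{n})\Pi^{(n)}$ lie in $\mathbb{R}[z_{n}][[z_{1},\dots,z_{n-1}]]$. By its definition, $F^{(n)}$ becomes $F^{(n-1)}$. Also
$$
\frac{\Pi^{(n)}}{\Pi^{(n-1)}}=\frac{1}{1-z_{n}}\prod_{i<n,\ \eps_{i}=\eps_{n}}\frac{1-q^{-1}z_{in}}{1-z_{in}z_{n}}
$$
becomes $(1-q^{-1})^{-1}$. As $w_{n}=z_{n}$, the polynomial $G$ vanishes at $w_{n}=q^{-1}$. If $n$ is odd, $G$ does not involve $w_{n}$, so $G=0$. If $n$ is even, symmetry and the bound on degrees make $G$ a constant multiple of $\prod_{i\text{ even}}(1-qw_{i})$. Its constant term is $0$, so again $G=0$.
\end{proof}

\section{The $A$-orbit Structure of $\fso(n)^{sreg}$}\label{s:orbits}

We return to the complex numbers and prove Theorem \ref{thm:sreg}. We use the method of solution varieties of [Col1] and [Col2], which goes back to Kostant and Wallach. The new cases arise at the eigenvalue $0$.

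\subsection{Solution varieties}

\begin{dfn}
For $1\leq i\leq n-1$, let $\Xi_{i}$ be the set of matrices
$$
\xi=\begin{bmatrix}J_{i}&v\\-v^{\top}&0\end{bmatrix}\in\fso(i+1)
$$
which have the invariants prescribed by $c$, and for which no non-zero element of $\fz(J_{i})$ annihilates $v$.
\end{dfn}

The last condition is (\ref{eq:crit}), so the elements of $\Xi_{i}$ are regular by Lemma \ref{l:crit}. The group $Z_{i}$ acts on $\Xi_{i}$ by conjugation, that is, through its action on $v$. Let $\tau_{i}=1$ if $i$ is even and $m_{i}(0)\geq2$, and let $\tau_{i}=0$ otherwise.

\begin{prop}\label{p:sol}
The variety $\Xi_{i}$ is empty if $i$ is odd, $m_{i}(0)\geq1$ and $m_{i+1}(0)\geq2$. It is also empty if $i$ is even, $m_{i}(0)\geq2$ and $m_{i+1}(0)\geq1$. In all other cases it consists of $2^{j_{i}+\tau_{i}}$ free $Z_{i}$-orbits.
\end{prop}

The proof occupies the rest of this subsection. By the Schur complement formula, $\xi$ has characteristic polynomial $p_{i+1}$ if and only if
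\begin{equation}\label{eq:schur}
t+v^{\top}(t-J_{i})^{-1}v=p_{i+1}/p_{i}.
\end{equation}
Both sides are odd and equal $t+O(t^{-1})$ at $\infty$. So (\ref{eq:schur}) is equivalent to equality of the polar parts at each $\lambda\in\Lambda\cup\{0\}$.

Let $V_{\lambda}\subset\C^{i}$ be the generalized eigenspaces of $J_{i}$, and let $v_{\lambda}$ be the components of $v$. The group $Z_{i}$ is a product of groups acting on $V_{0}$ and on the spaces $V_{\lambda}\oplus V_{-\lambda}$. For odd $i$, $\Pf(\xi)$ is a $Z_{i}$-invariant linear function of $v$, and so depends only on $v_{0}$. All the conditions defining $\Xi_{i}$ therefore split along these summands, and we treat the summands one at a time. We write $a=m_{i}(\lambda)$ and $b=m_{i+1}(\lambda)$.

\subsubsection{Non-zero eigenvalues}\label{sss:nonzero}

Let $\lambda\in\Lambda$ and $a\geq1$. Since $J_{i}$ is regular, we can identify $V_{\lambda}$ with the ring $\C[t]/(t-\lambda)^{a}$, with $J_{i}$ acting as $t$. We identify $V_{-\lambda}=V_{\lambda}^{*}$ with the same ring, the pairing being the coefficient of $(t-\lambda)^{a-1}$ in the product. The relevant factor of $Z_{i}$ is the group of units, acting by $(v_{\lambda},v_{-\lambda})\mapsto(gv_{\lambda},g^{-1}v_{-\lambda})$. The polar part of (\ref{eq:schur}) gives
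$$
v_{\lambda}v_{-\lambda}\equiv(t-\lambda)^{a}p_{i+1}/p_{i}\pmod{(t-\lambda)^{a}},
$$
and the right side has order $b$ at $\lambda$. The annihilator of the pair is zero if and only if one of $v_{\pm\lambda}$ is a unit, and that one then determines the other. If $b=0$, both are units and there is one free orbit. If $b\geq1$, exactly one is a unit and there are two free orbits.

\subsubsection{The eigenvalue $0$ for $\fso(i+1)$ of type $D$}

Put $R_{k}=\C[t]/(t^{k})$. For odd $k$, the coefficient of $t^{k-1}$ in $\bar{u}u'$ is a non-degenerate symmetric form on $R_{k}$, and multiplication by $t$ is skew-symmetric and regular nilpotent. Taking logarithms shows that for an even unit $f\in R_{k}$,
\begin{equation}\label{eq:norm}
u\bar{u}=f\iff u=\pm\sqrt{f}\,\exp(y)\text{ for a unique sign and a unique odd }y\in R_{k}.
\end{equation}

Let $i$ be odd. Then $V_{0}\simeq R_{2a+1}$, and the relevant factor of $Z_{i}$ consists of the $\exp(y)$ with $y$ odd. The polar part of (\ref{eq:schur}) gives
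$$
v_{0}\bar{v}_{0}\equiv f\pmod{t^{2a+1}},\qquad f=t^{2a+1}p_{i+1}/p_{i},
$$
where $f$ is an even power series of order $2b$.

If $b=0$, then (\ref{eq:norm}) gives two free orbits, exchanged by $v_{0}\mapsto-v_{0}$. Their Pfaffians are non-zero and opposite, so $c$ selects exactly one of them. If $b\geq1$, the Pfaffian vanishes and imposes no further condition. For $a=0$ the only solution is then $v_{0}=0$, which is one orbit of the trivial group.

Suppose $a,b\geq1$. The annihilator of $v_{0}$ is zero if and only if $t^{2a-1}v_{0}\neq0$, that is, $\ord v_{0}\leq1$. The equation then forces $b=1$ and $v_{0}=tu$, with $u$ a unit of $R_{2a}$. It becomes $u\bar{u}\equiv-f/t^{2}$ modulo $t^{2a-1}$, or equivalently modulo $t^{2a}$, as both sides are even. So there are two free orbits if $b=1$, by (\ref{eq:norm}), and none if $b\geq2$.

\subsubsection{The eigenvalue $0$ for $\fso(i+1)$ of type $B$}

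Let $i$ be even. If $a=0$, then $V_{0}=0$ and there is no condition. If $a=1$, then $V_{0}$ is a plane on which $J_{i}$ vanishes, and the group is $SO(2)$. In isotropic coordinates, (\ref{eq:schur}) prescribes the product of the two coordinates of $v_{0}$, and this product is zero exactly when $b\geq1$. As in section \ref{sss:nonzero}, there is one free orbit if $b=0$ and there are two if $b\geq1$.

Let $a\geq2$. Then $V_{0}$ is an orthogonal sum $R_{2a-1}\oplus\C$, with $J_{i}(u,\zeta)=(tu,0)$. The centralizer of $J_{i}$ in $\fso(V_{0})$ is abelian of dimension $a$. It is spanned by $J_{i},J_{i}^{3},\dots,J_{i}^{2a-3}$ and the operator
$$
\theta(u,\zeta)=(\zeta t^{2a-2},-u(0)).
$$
For $v_{0}=(u,\zeta)$, the polar part of (\ref{eq:schur}) gives
$$
u\bar{u}+\zeta^{2}t^{2a-2}\equiv f\pmod{t^{2a-1}},\qquad f=t^{2a-1}p_{i+1}/p_{i},
$$
where again $f$ is even of order $2b$. If $u(0)=0$, then $\theta v_{0}$ and $J_{i}^{2a-3}v_{0}$ both lie on the line spanned by $(t^{2a-2},0)$, so $v_{0}$ has a non-zero annihilator. Thus $u$ must be a unit, which forces $b=0$.

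Suppose $b=0$. Then $u$ is a unit for every solution. The element $\exp(\gamma\theta)$, $\gamma\in\C$, changes $\zeta$ to $\zeta-\gamma u(0)$, so a unique $\gamma$ makes $\zeta=0$. The solutions with $\zeta=0$ are given by (\ref{eq:norm}). Hence there are two free orbits.

Multiplying the numbers of orbits over all summands proves Proposition \ref{p:sol}.

\subsection{Proof of Theorem \ref{thm:sreg}}

\begin{proof}
The $Z_{i}$-orbits in $\Xi_{i}$ are free and finite in number. So each is open and closed, and is isomorphic to $Z_{i}$. Regular elements with the same invariants are conjugate [K]. In each orbit choose a point $\xi_{0}$ and an element $g_{0}\in SO(i+1)$ with $\Ad(g_{0})J_{i+1}=\xi_{0}$, and put $g_{i}(\Ad(z)\xi_{0})=zg_{0}$ for $z\in Z_{i}$. This defines a morphism $g_{i}:\Xi_{i}\to SO(i+1)$ with $\Ad(g_{i}(\xi))J_{i+1}=\xi$. We claim that
\begin{gather*}
\Gamma_{n}:\Xi_{1}\times\cdots\times\Xi_{n-1}\to\fso(n)_{c}^{sreg},\\
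\Gamma_{n}(\xi_{1},\dots,\xi_{n-1})=\Ad(g)\,\xi_{n-1},\qquad g=g_{1}(\xi_{1})\cdots g_{n-2}(\xi_{n-2}),
\end{gather*}
is an isomorphism. This is clear for $n=2$, and we use induction on $n$. Since $g\in SO(n-1)$, the cutoff of size $n-1$ of $\Ad(g)\xi_{n-1}$ is $\Ad(g)J_{n-1}=\Gamma_{n-1}(\xi_{1},\dots,\xi_{n-2})$. So $\Gamma_{n}$ does map into $\fso(n)_{c}^{sreg}$, by (\ref{eq:crit}) and Lemma \ref{l:crit}. Its inverse is the morphism given by
$$
(\xi_{1},\dots,\xi_{n-2})=\Gamma_{n-1}^{-1}(x_{n-1}),\qquad \xi_{n-1}=\Ad(g^{-1})x.
$$

Part (1) now follows from Proposition \ref{p:sol}. Through $\Gamma_{n}$, the connected group $Z_{1}\times\cdots\times Z_{n-1}$ acts freely on $\fso(n)_{c}^{sreg}$. When this set is non-empty, there are $2^{\tau+j_{1}+\cdots+j_{n-1}}$ orbits, each open and closed. They are the connected components, and hence the $A$-orbits. This is (2).

If $\fso(n)_{c}$ is one $A$-orbit, then this orbit has dimension $d$ by Theorem \ref{thm:main}. It is thus strongly regular, and (2) shows that $\tau$ and the $j_{i}$ vanish. Conversely, if they vanish, then every element of $\fso(n)_{c}$ is strongly regular by Lemma \ref{l:crit}, and (2) gives a single orbit. This is (3).
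\end{proof}

\begin{rem}
By Theorem \ref{thm:main}, each scheme-theoretic fibre of $\Phi$ is a complete intersection. It is therefore reduced if and only if its strongly regular elements are dense. For $\fso(n)$, this happens exactly when the condition of Theorem \ref{thm:sreg}(1) holds and the number of components in Theorem \ref{thm:main}(3) equals $2^{\tau+j_{1}+\cdots+j_{n-1}}$. Irreducibility is not enough: a fibre of $\fso(4)$ with $m(0)=(0,0,1,2)$ is irreducible and has no strongly regular element.
\end{rem}

\end{document}
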